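# Short proofs of the Ben Yaacov–Berenstein–Melleray automatic continuity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of the automatic continuity theorem for Polish topometric groups with ample generics. The usual binary tree of generic tuples is replaced by the Baire category theorem in one auxiliary complete metric. This also simplifies the proof of the Kechris–Rosendal theorem and lowers the Steinhaus exponent from 10 to 6. The same device gives an elementary proof of automatic continuity for $\mathrm{Aut}([0,1],\lambda)$ that uses neither ample generics nor the uniform topology.

## 1. Introduction

A *Polish topometric group* $(G,\tau,\partial)$ is a Polish group $(G,\tau)$ with a bi-invariant metric $\partial$ that refines $\tau$ and is $\tau$-lower semicontinuous. For example, $\partial$ can be the discrete metric. Unqualified topological terms refer to $\tau$.

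Write $g\cdot x=gxg^{-1}$. Let $G$ act on $G^n$ coordinatewise, and extend $\partial$ to $G^n$ by taking the maximum. The group has *ample generics* if, for every $n$ and every $\varepsilon>0$, the $\varepsilon$-neighbourhood for $\partial$ of some orbit in $G^n$ is comeagre.

The main theorem of Ben Yaacov, Berenstein and Melleray [1], and its principal application, are as follows.

**Theorem 1.** *Let $(G,\tau,\partial)$ be a Polish topometric group with ample generics, and let $H$ be a separable topological group. Every $\partial$-continuous homomorphism $\varphi:G\to H$ is $\tau$-continuous.*

**Theorem 2.** *Every homomorphism from $\mathrm{Aut}([0,1],\lambda)$, with its usual Polish topology, to a separable topological group is continuous.*

Theorem 1 is also proved in [1] for targets of uniform Souslin number less than $2^{\aleph_0}$. Section 5 covers that version.

### Earlier proofs

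For discrete $\partial$, Theorem 1 is due to Kechris and Rosendal [7], building on Hodges, Hodkinson, Lascar and Shelah [5]. Their proof is by contradiction. It builds a binary tree of generic tuples and conjugators, obtains a Cantor set of limits, and compares two branches. This is still the proof in the recent account [4]. The proof in [1] follows the same plan with summable errors along the branches. Ben Yaacov and Melleray [2] gave a streamlined proof of a formally more general statement, using a descriptive set theory of "grey sets".

In [1], Theorem 2 is deduced from three ingredients:

- Theorem 1;
- a transfer of ample generics from the dyadic measure algebra;
- the Kittrell–Tsankov argument [8] for the uniform topology, which uses Ryzhikov's theorem that every transformation is a product of three involutions.

Malicki [9] gave a shorter proof that also uses the uniform topology. Sabok [13] found another route, which was simplified by Malicki [10] and reworked by Rosendal and Suarez [12]. That route constructs a countable dense subalgebra adapted to a putative counterexample, proves that its automorphism group has ample generics, and applies the Kechris–Rosendal theorem.

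### What is new

Call $W\subseteq G$ *countably syndetic* if countably many left translates of $W$ cover $G$. Put $B_\varepsilon=\{g:\partial(g,1)<\varepsilon\}$. This set is symmetric and invariant under conjugation.

1. **A direct proof of Theorem 1** (Sections 2 and 3). We choose one sequence in $W$ and apply Baire's theorem to a metric defined from that sequence. There is no tree, no Cantor set, no recursive choice of conjugators and no summation of errors. The proof shows that $B_\varepsilon W^6$ is a neighbourhood of $1$ for every symmetric countably syndetic $W$ and every $\varepsilon>0$. The exponent in [1] is 10.

2. **A proof of Theorem 2 without generics** (Section 4). The same Baire argument controls a diagonal subgroup, and a factorisation of tuples then controls the stabiliser of a finite partition. The proof is independent of Theorem 1. It uses none of the Kechris–Rosendal, Kittrell–Tsankov, Ryzhikov or Kuratowski–Ulam theorems. Its exponent is larger than the one in [10], and we do not optimise it.

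Only textbook results are quoted. Steps that use known ideas are credited where they occur and are proved in full.

## 2. The Baire lemma

We first recall the standard reduction to countably syndetic sets [11]. Let $\varphi:G\to H$ be a homomorphism, let $V\subseteq H$ be a symmetric neighbourhood of $1$, and put $W=\varphi^{-1}(V)$. Choose a symmetric open $V_0\ni1$ with $V_0^2\subseteq V$. If $\varphi(g)\in hV_0$, then $\varphi^{-1}(hV_0)\subseteq gW$. Hence:

**(R)** *If $\kappa$ left translates of $V_0$ cover $H$, then at most $\kappa$ left translates of $W$ cover $G$. In particular, if $H$ is separable, then $W$ is symmetric and countably syndetic.*

The following lemma is the main new step. It needs no genericity assumption.

**Lemma 3.** *Let $(G,\tau,\partial)$ be a Polish topometric group, let $W\subseteq G$ be countably syndetic, and let $x_1,x_2,\ldots\in G$. There are $w\in W$, $n\ge1$, $\delta>0$ and an open $U\ni1$ with the following property. If*
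$$u\in U\quad\text{and}\quad \partial(u\cdot x_i,x_i)<\delta\ \text{ for all } i\le n, \tag{1}$$
*then, for every $j$, the element $(wu)\cdot x_j$ lies in the $\partial$-closure of $W\cdot x_j=\{vx_jv^{-1}:v\in W\}$.*

*Proof.* Let $d$ be a complete metric inducing $\tau$, and put
$$\rho(g,h)=d(g,h)+\sum_{j\ge1}2^{-j}\min\{1,\partial(g\cdot x_j,h\cdot x_j)\}.$$
Then $g_k\to g$ in $\rho$ if and only if $g_k\to g$ in $\tau$ and $g_k\cdot x_j\to g\cdot x_j$ in $\partial$ for each $j$. So left translations are $\rho$-homeomorphisms, and the sets defined by (1) form a base of $\rho$-neighbourhoods of $1$.

The metric $\rho$ is complete. Indeed, a $\rho$-Cauchy sequence $(g_k)$ has a $d$-limit $g$, and lower semicontinuity gives
$$\partial(g_k\cdot x_j,g\cdot x_j)\le\liminf_{l\to\infty}\partial(g_k\cdot x_j,g_l\cdot x_j).$$
The right side tends to $0$ as $k\to\infty$.

By Baire's theorem, the $\rho$-closure of some translate of $W$ has nonempty $\rho$-interior. The same then holds for $W$, and that interior contains some $w\in W$. So the $\rho$-closure of $W$ contains $wN$ for a set $N$ of the form (1). The lemma follows because $g\mapsto g\cdot x_j$ is continuous from $\rho$ to $\partial$. ∎

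## 3. Proof of Theorem 1

Call a set *somewhere comeagre* if it is comeagre in some nonempty open set. We use three textbook facts.

- **Kuratowski–Ulam** [6, 8.41]. A comeagre subset of a product of two Polish spaces has comeagre sections over a comeagre set of points.
- A nonmeagre analytic subset of a Polish space is somewhere comeagre [6, 21.6 and 8.26].
- **Pettis.** If $A\subseteq G$ is comeagre in a nonempty open set $O$, then $AA^{-1}$ is a neighbourhood of $1$. Indeed, $gA$ meets $A$ whenever $gO$ meets $O$.

Assume that $G$ has ample generics. For each $k\ge1$, take a comeagre $1/k$-neighbourhood of an orbit in $G^n$, and let $O_n$ be the intersection of these sets. Then $O_n$ is comeagre, and
$$\inf_{g\in G}\partial(g\cdot\bar z,\bar z')=0\qquad\text{for all }\bar z,\bar z'\in O_n. \tag{2}$$

Call $\bar z\in G^n$ *good* if, for every $k\ge0$, the set $\{\bar y\in G^k:(\bar z,\bar y)\in O_{n+k}\}$ is comeagre. The empty tuple is good, and good $n$-tuples lie in $O_n$. By Kuratowski–Ulam,
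$$\text{if $\bar z$ is good, then $(\bar z,y)$ is good for comeagre many }y\in G. \tag{3}$$

The next lemma is the usual covering argument, as in [1, 7].

**Lemma 4.** *Suppose $\bar z$ and $(\bar z,x)$ are good, $U\ni1$ is open and $\delta>0$. Then*
$$S=\{y\in G:\ \partial\big(u\cdot(\bar z,x),(\bar z,y)\big)<\delta\text{ for some }u\in U\}$$
*is somewhere comeagre.*

*Proof.* Since $\partial$ is Borel, $S$ is analytic. So it suffices to show that $S$ is nonmeagre.

Let $C=\{g:\partial(g\cdot\bar z,\bar z)<\delta/2\}$, and let $C_0$ be a countable dense subset of $C$. By (2) and (3), for comeagre many $y$ there is $g\in C$ with $\partial(g\cdot x,y)<\delta$. Choose $c\in C_0$ with $u=c^{-1}g\in U$. Then
$$\partial(u\cdot\bar z,\bar z)=\partial(g\cdot\bar z,c\cdot\bar z)<\delta,\qquad \partial(u\cdot x,c^{-1}\cdot y)<\delta,$$
so $y\in c\cdot S$. Thus countably many conjugates of $S$ cover a comeagre set. ∎

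**Proposition 5.** *If $W\subseteq G$ is symmetric and countably syndetic, then $B_\varepsilon W^6$ is a neighbourhood of $1$ for every $\varepsilon>0$.*

*Proof.* The set $W$ is nonmeagre. So by (3) we can choose $x_1,x_2,\ldots\in W$ such that every $(x_1,\ldots,x_k)$ is good.

Lemma 3 gives $w,n,\delta,U$, and we may assume $\delta\le\varepsilon/2$. Let $S$ be the set of Lemma 4 for this $U$ and $\delta$, with $\bar z=(x_1,\ldots,x_n)$ and $x=x_{n+1}$.

If $y\in S$ is witnessed by $u$, then $u$ satisfies (1). So $(wu)\cdot x_{n+1}$ lies in the $\partial$-closure of $W\cdot x_{n+1}\subseteq W^3$. It is also at distance less than $\delta$ from $w\cdot y$. Therefore
$$w\cdot S\subseteq B_\delta W^3.$$
Hence $B_\delta W^3$ is somewhere comeagre. By Pettis, $B_{2\delta}W^6$ is a neighbourhood of $1$. ∎

*Proof of Theorem 1.* Given a neighbourhood $V'$ of $1$ in $H$, choose a symmetric neighbourhood $V$ with $V^7\subseteq V'$, and put $W=\varphi^{-1}(V)$. By $\partial$-continuity, $B_\varepsilon\subseteq W$ for some $\varepsilon>0$. By (R) and Proposition 5, the set $\varphi^{-1}(V')\supseteq B_\varepsilon W^6$ is a neighbourhood of $1$. ∎

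## 4. Proof of Theorem 2

Let $(X,\mu)$ be a standard nonatomic probability space and let $G=\mathrm{Aut}(X,\mu)$. Null sets are ignored, and partitions are finite with atoms of positive measure.

We use the standard facts that all such spaces are isomorphic, and that isomorphisms of their measure algebras come from point maps. In particular, any two sets of equal measure can be matched by a measure-preserving bijection. Also, all *free* (almost everywhere fixed-point-free) involutions are conjugate, since each is isomorphic to the flip of $\{0,1\}\times[0,1]$.

For a partition $P$, let $G_P=\{g:gA=A\text{ for all }A\in P\}$. The sets
$$U(P,\eta)=\Big\{g:\sum_{A\in P}\mu(gA\setminus A)<\eta\Big\}$$
form a base of neighbourhoods of $1$.

### 4.1. A factorisation of tuples

Let $F$ be the free group on $a_1,\ldots,a_r$, and let $\widehat F$ be its profinite completion. This is a compact metrisable group. Every action of $F$ on a finite set extends continuously to $\widehat F$, and every nonidentity element of $\widehat F$ acts without fixed points on some finite quotient group of $F$.

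Call a tuple in $G^r$ *regular* if it is isomorphic to $(a_1,\ldots,a_r)$ acting by left translation on the first factor of $\widehat F\times[0,1]$, with Haar measure times Lebesgue measure. By definition, the regular tuples form a single orbit under simultaneous conjugation. The relevance of the profinite completion is known: Berenstein, Henson and Ibarlucía [3] show that the action on it is metrically generic. We do not need that result.

Regular tuples can be recognised as follows.

**(F)** *Suppose $\widehat F$ acts continuously and freely on a compact metrisable space $\Omega$, preserving a Borel probability measure for which all orbits are null. Then $(a_1,\ldots,a_r)$ acts as a regular tuple.*

Indeed, a continuous action of a compact group on a Polish space has a Borel transversal $Z$ [6, 12.16]. Freeness identifies $\Omega$ with $\widehat F\times Z$. By uniqueness of Haar measure, the invariant measure is Haar measure times a measure on $Z$. The latter is nonatomic because orbits are null.

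Say that $\bar x,\bar y\in G^r$ *agree on* $P$ if $x_sA=y_sA$ for all $A\in P$ and $s\le r$. The next lemma is a form of the known extension property for finite measure algebras; see [7, 13].

**Lemma 6.** *Let $\bar x\in G^r$, let $P$ be a partition, and let $Q$ be a nonempty finite $F$-set. There are a tuple $\bar y\in G^r$ agreeing with $\bar x$ on $P$, and a refinement $P'$ of $P$, such that:*

- *each $y_s$ permutes the atoms of $P'$;*
- *some $F$-equivariant map $P'\to Q$ sends $\mu$ to the uniform measure, where $a_s$ acts on $P'$ as $y_s$.*

*Proof.* Let $R$ be the partition generated by $P,x_1P,\ldots,x_rP$. Consider the probability vectors $\nu$ on $R$ that satisfy $\nu(A)=\nu(x_sA)$ for all $A\in P$ and $s\le r$. They form a polytope defined over $\mathbb Q$, so its vertices are rational. Hence $\mu|_R=\sum_jt_j\nu_j$ for finitely many rational points $\nu_j$ of the polytope and numbers $t_j>0$.

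Let $M$ be a common denominator of the $\nu_j$. Cut each $E\in R$ into pieces, with $M\nu_j(E)$ pieces of colour $j$ and measure $t_j/M$ for each $j$. For $A\in P$, the sets $A$ and $x_sA$ contain equally many pieces of each colour. So there is a colour-preserving permutation $\pi_s$ of the pieces that carries each $A\in P$ onto $x_sA$.

Finally, cut each piece $e$ into equal parts $(e,q)$, $q\in Q$. These parts form $P'$. Choose $y_s\in G$ mapping each $(e,q)$ onto $(\pi_se,a_sq)$. The required map is $(e,q)\mapsto q$. ∎

**Lemma 7.** *Every $\bar g\in G^r$ is a coordinatewise product $\bar y\bar x^{-1}$ with $\bar x$ and $\bar y$ regular.*

*Proof.* Let $(E_i)_{i\ge1}$ be dense in the measure algebra. Let $(Q_i)_{i\ge1}$ list the nonempty finite $F$-sets up to isomorphism, each occurring at an odd index and at an even index.

Start with $\bar x^0=(1,\ldots,1)$ and $P_0=\{X\}$. At stage $i$, apply Lemma 6 with $Q_i$ and the partition generated by $P_{i-1}$ and $E_i$:

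- for odd $i$, apply it to $\bar x^{i-1}$, and call the results $\bar x^i$ and $P_i$;
- for even $i$, apply it to $\bar g\bar x^{i-1}$, and call the results $\bar g\bar x^i$ and $P_i$.

In both cases $\bar x^i$ agrees with $\bar x^{i-1}$ on $P_{i-1}$. So the $\bar x^i$ stabilise on each element of the dense algebra generated by the $P_i$. The limiting maps preserve measure and permute $P_i$ for every odd $i$. They therefore extend to a tuple $\bar x\in G^r$. The tuple $\bar y=\bar g\bar x$ permutes $P_i$ for every even $i$.

Thus each of $\bar x$ and $\bar y$ is isomorphic to the action of $F$ on an inverse limit $\Omega$ of finite $F$-sets $P_i$. This action extends to a continuous measure-preserving action of $\widehat F$. By construction, $\Omega$ maps continuously and equivariantly onto every nonempty finite $F$-set $Q$, with fibres of measure $1/|Q|$.

Taking for $Q$ the finite quotient groups of $F$ shows that $\widehat F$ acts freely. Taking large sets $Q$ with trivial action shows that orbits are null. Now apply (F). ∎

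**Corollary 8.** *Every element of $G$ is a product of four free involutions.*

*Proof.* Take $r=1$ in Lemma 7. On $\widehat{\mathbb Z}$, the map $z\mapsto z+1$ is the product of the involutions $z\mapsto1-z$ and $z\mapsto-z$. Both preserve Haar measure. Each has at most one fixed point, since $\widehat{\mathbb Z}$ is torsion-free. ∎

### 4.2. The proof

By (R), it suffices to show that $W^{230}$ is a neighbourhood of $1$ whenever $W\subseteq G$ is symmetric and countably syndetic. As in [8, 11], we use the pigeonhole principle: any uncountable family in $G$ has two members $g,h$ in the same left translate of $W$, and then $g^{-1}h\in W^2$.

**Step 1: a diagonal subgroup lies in $W^{24}$.**

Take $X=(\mathbb Z/2)^{\mathbb N}$ with Haar measure, and identify each point with the translation it defines. Let $Y_m$ be the subgroup of sequences whose first $m$ coordinates vanish. It is uncountable, so we can choose a nonzero $x_m\in Y_m\cap W^2$.

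Apply Lemma 3 to $(x_m)$, with $\partial$ discrete. We obtain $w\in W$, $n$ and an open $U\ni1$ such that
$$u\cdot x_j\in w^{-1}\cdot(W\cdot x_j)\subseteq W^6 \tag{4}$$
for every $j$ and every $u\in U$ that commutes with $x_1,\ldots,x_n$.

Choose $m$ so large that:

- $Y=Y_m$ meets the finite group $\langle x_1,\ldots,x_n\rangle$ trivially;
- $G_P\subseteq U$, where $P$ is the partition into cosets of $Y$.

The second condition holds for all large $m$ because finite unions of cylinders are dense in the measure algebra.

Choose a vector space complement $T$ of $Y$ that contains $x_1,\ldots,x_n$, and put $r=|T|=2^m$. Then
$$X=T\times Y,\qquad G_P=\mathrm{Aut}(Y)^r.$$
Let $D=\{\mathrm{id}_T\times g:g\in\mathrm{Aut}(Y)\}$ be the diagonal subgroup of $G_P$. Every $u\in D$ lies in $U$ and commutes with $x_1,\ldots,x_n$, so it satisfies (4).

Now $x_m$ is a free involution in $D$, and every free involution in $D$ is $D$-conjugate to it. So all free involutions in $D$ lie in $W^6$. Corollary 8, applied to $\mathrm{Aut}(Y)$, gives $D\subseteq W^{24}$.

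**Step 2: $G_P\subseteq W^{76}$.**

View elements of $G_P$ as $r$-tuples in $\mathrm{Aut}(Y)$. Conjugation by $D$ is then simultaneous conjugation.

We first find a regular tuple in $W^2$. Identify $Y$, as a measure space, with $\widehat F^{\,\mathbb Q}\times[0,1]$. For $t\in\mathbb R$, let $c_t\in G_P$ be the tuple whose $s$-th entry multiplies on the left by $a_s$ every coordinate indexed by a rational $q<t$. By pigeonhole and symmetry of $W$, there are $t<t'$ with
$$c=c_t^{-1}c_{t'}\in W^2.$$
The tuple $c$ translates exactly the coordinates indexed by $\mathbb Q\cap[t,t')$. It is therefore regular by (F).

Every regular tuple is $D$-conjugate to $c$. So Lemma 7 gives
$$G_P\subseteq DcDc^{-1}D\subseteq W^{76}.$$

**Step 3: from $G_P$ to a neighbourhood.** This step follows Malicki [10].

Fix $A_0\in P$. Consider the set of $v\in G$ such that $vA_0$ meets every atom of $P$ in positive measure. It is open. It is also dense, since any transformation can be brought into it by a change on a set of arbitrarily small measure. As $W$ is nonmeagre, it contains such a $v$. Put
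$$\eta=\min_{A\in P}\mu(A\cap vA_0)>0.$$

Let $g\in U(P,\eta)$. Choose $p\in G_P$ equal to $g$ on each $A\cap g^{-1}A$, for $A\in P$. Then $h=p^{-1}g$ is the identity outside a set $E$ of measure less than $\eta$.

Since $\mu(A\cap E)<\mu(A\cap vA_0)$ for every $A\in P$, some $q\in G_P$ maps $E$ into $vA_0$. Then $v^{-1}qhq^{-1}v$ is the identity outside $A_0$, so it lies in $G_P$. Hence
$$g=ph\in G_P\,v\,G_P\,v^{-1}G_P\subseteq W^{230}.$$
Thus $U(P,\eta)\subseteq W^{230}$, which proves Theorem 2. ∎

## 5. Nonseparable targets

The following statement includes the uniform Souslin number version of Theorem 1 in [1]. Here we need continuum many conjugators, as in [1, 7]. They can be taken to be the subproducts of a single sequence, so a tree of generic tuples is again unnecessary.

**Theorem 9.** *Theorem 1 holds for every topological group $H$ that is covered by fewer than $2^{\aleph_0}$ left translates of each neighbourhood of $1$.*

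*Proof.* Let $V\subseteq H$ be a symmetric neighbourhood of $1$. Put $W=\varphi^{-1}(V)$ and $A=W^2$, and choose $\varepsilon>0$ with $B_{2\varepsilon}\subseteq W$. By (R) and pigeonhole:

$(*)$ For any family $(h_\alpha)_{\alpha\in2^{\mathbb N}}$ in $G$, there are $\alpha\ne\beta$ with $h_\alpha^{-1}h_\beta\in A$.

It follows that $A$ is nonmeagre. Otherwise $G$ has no isolated points and the relation $g^{-1}h\in A$ is meagre in $G^2$. The Kuratowski–Mycielski theorem [6, 19.1] then gives a Cantor set of pairwise unrelated points, contrary to $(*)$.

It suffices to show that $B_\varepsilon A^3$ is somewhere comeagre. Then, by Pettis, $B_{2\varepsilon}A^6\subseteq\varphi^{-1}(V^{13})$ is a neighbourhood of $1$, and $V$ was arbitrary.

Suppose not, and put $\delta_n=4^{-n}\varepsilon$. Let $d$ be a complete metric inducing $\tau$. For $n\ge1$ we choose $x_n\in A$, $y_n\notin B_\varepsilon A^3$ and $u_n\in G$ such that:

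1. $\bar z_n=(x_1,y_1,\ldots,x_n,y_n)$ is good;
2. $\partial\big(u_n\cdot(\bar z_{n-1},x_n),(\bar z_{n-1},y_n)\big)<\delta_n$;
3. $d(pu_n,p)<2^{-n}$ for every $p=u_1^{\alpha_1}\cdots u_{n-1}^{\alpha_{n-1}}$ with $\alpha_i\in\{0,1\}$.

To do this, use (3) to choose $x_n\in A$ with $(\bar z_{n-1},x_n)$ good. Apply Lemma 4 with $\delta_n$ and a neighbourhood $U$ small enough to ensure condition 3. The set $S\setminus B_\varepsilon A^3$ is nonmeagre, so it contains some $y_n$ satisfying condition 1. Let $u_n$ witness that $y_n\in S$.

By condition 3, the limit $h_\alpha=\lim_k u_1^{\alpha_1}\cdots u_k^{\alpha_k}$ exists for every $\alpha\in2^{\mathbb N}$. Suppose $\alpha$ and $\beta$ first differ at $n$, with $\alpha_n=0$ and $\beta_n=1$. Let $p$ be their common product of the first $n-1$ factors.

For $k>n$, conjugation by $u_k$ moves both $x_n$ and $y_n$ by less than $\delta_k$. So bi-invariance and lower semicontinuity give
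$$\partial(h_\alpha\cdot y_n,\ p\cdot y_n)\le\sum_{k>n}\delta_k,\qquad \partial(h_\beta\cdot x_n,\ (pu_n)\cdot x_n)\le\sum_{k>n}\delta_k.$$
Together with $\partial(u_n\cdot x_n,y_n)<\delta_n$, these yield
$$\partial\big((h_\alpha^{-1}h_\beta)\cdot x_n,\ y_n\big)<\varepsilon.$$
Since $x_n\in A$ and $y_n\notin B_\varepsilon A^3$, we get $h_\alpha^{-1}h_\beta\notin A$. As $A$ is symmetric, this holds for all $\alpha\ne\beta$, contradicting $(*)$. ∎
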